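\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal E}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\mix}{t_{\mathrm{mix}}}
\newcommand{\mixx}{t_{\mathrm{mix},x}}

\begin{document}

\title{Characterization of the graphs on which\\ the product condition implies cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

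\begin{abstract}
A sequence of lazy reversible Markov chains can exhibit cutoff only if it satisfies the product condition $\rel=o(\mix)$. Basu, Hermon and Peres proved that this condition is sufficient on trees. Aldous' example shows that it is not sufficient on a long cycle with a long path attached, a graph known as a tadpole.

We prove that tadpoles are the only obstruction: the product condition implies cutoff for all lazy reversible chains on a class of graphs if and only if the class does not contain arbitrarily large tadpoles as subgraphs. If no tadpole of size $k$ is present, the mixing window is $O(\sqrt{k\rel\mix}+k\rel)$, whatever the weights and the degrees, and this order is attained. On graphs without long cycles, trees included, we also determine the mixing time from each starting state up to an additive error of order $\rel$ times a logarithm.
\end{abstract}

\section{Introduction}

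Cutoff, the abrupt convergence of a Markov chain to equilibrium \cite{AD}, is usually proved by locating the mixing time very precisely. In a few classes of chains it follows from a comparison of two orders of magnitude, those of the mixing time and of the relaxation time. In this paper we find all such classes among those defined by prescribing the graph of allowed transitions.

Let $(V,P,\pi)$ be an irreducible Markov chain $(X_t)_{t\ge0}$ on a finite set $V$, $|V|\ge2$, with transition matrix $P$ and stationary distribution $\pi$. We assume that it is \emph{reversible}, $\pi(x)P(x,y)=\pi(y)P(y,x)$, and \emph{lazy}, $P(x,x)\ge1/2$. Its \emph{graph} $G$ has vertex set $V$ and joins distinct $x,y$ when $P(x,y)>0$. We then also speak of a chain \emph{on} $G$. Put
\[
d_x(t):=\|P^t(x,\cdot)-\pi\|_{\mathrm{TV}},\qquad \mixx(\epsilon):=\min\{t:d_x(t)\le\epsilon\}.
\]
Let $d(t)$ and $\mix(\epsilon)$ be the maxima of these over $x$, and let $\mix:=\mix(1/4)$. The eigenvalues of $P$ are $1=\lambda_1>\lambda_2\ge\dots\ge0$, and $\rel:=(1-\lambda_2)^{-1}\ge1$ is the \emph{relaxation time}. The hitting time of a set or a vertex $A$ is denoted by $T_A$.

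A sequence of chains exhibits \emph{cutoff} if $\mix^{(n)}(\epsilon)/\mix^{(n)}(1-\epsilon)\to1$ for all $\epsilon\in(0,1)$. It has \emph{window} $w_n=o(\mix^{(n)})$ if $\mix^{(n)}(\epsilon)-\mix^{(n)}(1-\epsilon)=O(w_n)$ for each $\epsilon$. Cutoff forces the \emph{product condition} $\rel^{(n)}=o(\mix^{(n)})$. Peres conjectured that the converse holds in many natural classes, and examples of Aldous and Pak show that it does not always hold (see \cite[Chapter 18]{LPW}). The main theorem of Basu, Hermon and Peres \cite[Theorem 1]{BHP} gives the converse for chains on trees: if $G$ is a tree with at least three vertices, then
\begin{equation}\label{eq:BHP}
\mix(\epsilon)-\mix(1-\epsilon)\le35\sqrt{\epsilon^{-1}\rel\mix},\qquad 0<\epsilon\le1/4.
\end{equation}
The graph in Aldous' counterexample, as presented in \cite[Section 8.1]{BHP}, has the following shape.

\begin{definition}
Let $k\ge3$ be an integer. A \emph{$k$-tadpole} is the union of a cycle with at least $k$ vertices and a path with $k$ edges, which has one endpoint on the cycle and is otherwise disjoint from it. A graph is \emph{$k$-tadpole-free} if none of its subgraphs, induced or not, is a $k$-tadpole.
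\end{definition}

Our main theorem says that it is enough to exclude this one shape.

\begin{maintheorem}\label{thm:main}
For every lazy reversible chain on a $k$-tadpole-free graph and every $0<\epsilon\le1/4$,
\begin{equation}\label{eq:main}
\sqrt{\mix(\epsilon)}-\sqrt{\mix(1-\epsilon)}\le6000\sqrt{k\,\rel\log(1/\epsilon)}.
\end{equation}
Consequently, for an absolute constant $C$,
\begin{equation}\label{eq:window}
\mix(\epsilon)-\mix(1-\epsilon)\le C\Big(\sqrt{k\,\rel\mix\log(1/\epsilon)}+k\,\rel\log(1/\epsilon)\Big).
\end{equation}
In particular, a sequence of lazy reversible chains on $k_n$-tadpole-free graphs with $k_n\rel^{(n)}=o(\mix^{(n)})$ exhibits cutoff with window $(k_n\rel^{(n)}\mix^{(n)})^{1/2}$.
\end{maintheorem}

Nothing is assumed about the degrees or about the size of the positive transition probabilities. Trees are $3$-tadpole-free, so Theorem \ref{thm:main} contains \eqref{eq:BHP} and its sub-Gaussian refinement \cite[Section 6]{BHP}, up to the value of the constant. It also covers all graphs whose cycles have fewer than $k$ vertices. It covers some graphs with very long cycles as well, such as the cycles themselves and rings of bounded graphs glued at single vertices. The next theorem shows that no further class of graphs can be added.

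\begin{maintheorem}\label{thm:class}
Let $\mathcal G$ be any class of finite connected graphs. The following are equivalent:
\begin{itemize}
\item[1)] Every sequence of lazy reversible chains on graphs from $\mathcal G$ which satisfies the product condition exhibits cutoff.
\item[2)] For some $k$, all graphs in $\mathcal G$ are $k$-tadpole-free.
\end{itemize}
\end{maintheorem}

\begin{remark}\label{rem:sharp}
The dependence on $k$ in Theorem \ref{thm:main} is optimal. For all large $k$ and all $m\ge1$, Section \ref{sec:examples} provides a chain on a $k$-tadpole-free graph with $\mix/\rel$ of order $mk$ and $\mix(1/12)-\mix(11/12)$ of order $\sqrt{k\rel\mix}$. The case $m=1$ shows that the hypothesis $k_n\rel^{(n)}=o(\mix^{(n)})$ cannot be relaxed to $k_n\rel^{(n)}=O(\mix^{(n)})$.
\end{remark}

When long cycles are excluded altogether, the upper bound on the window can be replaced by a formula. This strengthens \eqref{eq:BHP} on trees as well. Let $\Phi$ be the standard normal distribution function.

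\begin{maintheorem}\label{thm:gauss}
Consider a lazy reversible chain on a graph with no cycle of $k$ or more vertices, $k\ge3$. There is a vertex $o$ such that, with $\mu_x:=\E_x[T_o]$ and $\sigma_x^2:=\Var_x[T_o]$,
\begin{equation}\label{eq:gauss}
\big|\mixx(\epsilon)-\mu_x-\Phi^{-1}(1-\epsilon)\,\sigma_x\big|\le C_\epsilon k^2\rel\log(2+\sigma_x/\rel)
\end{equation}
for all $x\in V$ and $\epsilon\in(0,1)$. The constant $C_\epsilon$ depends only on $\epsilon$.
\end{maintheorem}

Thus for fixed $k$ there are two regimes. If $\sigma_x=O(\rel)$, the window from $x$ is $O(\rel)$. If $\sigma_x/\rel\to\infty$, it is of order exactly $\sigma_x$ and the profile is Gaussian.

\subsection{Related work}

For birth and death chains, the product condition was shown to be sufficient by Diaconis and Saloff-Coste \cite{DSC} in separation, where they also studied the shape of the cutoff, and by Ding, Lubetzky and Peres \cite{DLP} in total variation. Chen and Saloff-Coste \cite{CSC} described cutoff times and windows of such chains through moments of hitting times. Theorem \ref{thm:gauss} is in the spirit of these works.

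The closest earlier work is \cite{BHP}. Besides \eqref{eq:BHP}, it characterizes cutoff of reversible chains by concentration of hitting times of large sets, a result which Hermon \cite{Hermon} extended to prescribed initial distributions. It also treats walks on an interval with bounded jumps whose nearest-neighbor transition probabilities are bounded below. That theorem depends on its hypothesis on the weights and is not contained in ours.

Gantert, Nestoridi and Schmid \cite{GNS} used \eqref{eq:BHP} to obtain geometric criteria for cutoff on trees. They asked for which families of graphs the product condition characterizes cutoff of the simple random walk (Question 6.3 of the arXiv version). Theorem \ref{thm:class} settles the weighted form of this question. For the simple random walk itself we obtain only a sufficient condition.

Other recent criteria use structure of a different kind. Salez \cite{Salez} gave one for non-negatively curved chains. Blachar, Hermon and Salez \cite{BHS} proved that the product condition suffices for logarithmically sparse walks on abelian groups. Pedrotti and Salez \cite{PS} bounded the window of an arbitrary Markov process in terms of a non-equilibrium refinement of the Poincar\'e constant. The present results involve only the ordinary spectral gap and the graph.

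\subsection{An overview of our techniques}

On a tree, the argument of \cite{BHP} reduces mixing to the hitting time of a central vertex, and writes this time as a sum of independent edge-crossing times. We keep the first step: in Section \ref{sec:center} we find a vertex $o$ with $\E_\pi[T_o]=O(k\rel)$. The second step needs a replacement, as $G$ may have no cut vertices at all.

Our main tool is the loop-erasure of the trajectory. Norris, Peres and Zhai \cite{NPZ} used it to decompose hitting times, giving an elementary proof of a representation due to Miclo \cite{Miclo}, and deduced anti-concentration bounds. We combine it with eigenvalue interlacing (see \cite{FL} for earlier uses with hitting times) and with Wilson's algorithm \cite{Wilson} to prove concentration. The basic estimate is that $k$ steps of the loop-erasure take time $O(K)$, where $K$ is of order $k\rel$. It is used twice.

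Suppose first that there are no long cycles. Then an excursion from a connected set has a short loop-erasure, so the chain returns quickly to any path from its starting point to $o$. Choosing for this path an independent loop-erased walk shows that the expected time to reach $o$ cannot increase much along the trajectory. A martingale argument turns this one-sided bound into concentration of $\sqrt{T_o}$ at scale $\sqrt K$.

Now suppose only that $G$ is $k$-tadpole-free. Then $T_o$ need not be concentrated: on a cycle, the chain may have a choice between a fast way and a slow way around. However, given the first $k$ steps of the loop-erasure, the rest of the trajectory lives on a graph without long cycles, because these steps would be a tail for any such cycle. These steps are decided by time $O(K)$, after which $T_o$ is predictable. This is enough to control the worst starting state.

\section{Loop-erasure and applications}\label{sec:LE}

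We shall need to condition the chain to avoid certain vertices, so we work in a setting which is stable under such conditioning.

\begin{definition}
An \emph{absorbed chain} $(U,o,Q)$ is a Markov chain with transition matrix $Q$ on a finite set $U\cup\{o\}$, $o\notin U\neq\emptyset$, with the following properties. The state $o$ is absorbing and accessible from every state, $Q(v,v)\ge1/2$ for all $v$, and for some positive function $\omega$ we have $\omega(v)Q(v,w)=\omega(w)Q(w,v)$ for all $v,w\in U$. Its graph joins distinct $v,w$ when $Q(v,w)+Q(w,v)>0$.
\end{definition}

A lazy reversible chain stopped at $T_o$ is an absorbed chain with the same graph. Fix an absorbed chain. For $W\subseteq U$, the restriction $Q_W$ of $Q$ to $W$ is self-adjoint with respect to $\omega$ and has eigenvalues $1>\beta_1(W)\ge\dots\ge\beta_{|W|}(W)\ge0$. Let $\theta_i(W):=(1-\beta_i(W))^{-1}$ for $i\le|W|$ and $\theta_i(W):=0$ for $i>|W|$. Set
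\[
F(W):=\sum_{i\ge1}\theta_i(W),\qquad \Theta_j:=\sum_{i=1}^j\theta_i(U).
\]
If $W'\subseteq W$ and $|W\setminus W'|=j$, Cauchy's interlacing theorem gives
\begin{equation}\label{eq:interlace}
\theta_{i+j}(W)\le\theta_i(W')\le\theta_i(W)\le\theta_i(U)\qquad\text{for all }i\ge1.
\end{equation}

The \emph{loop-erasure} of a finite trajectory $(x_0,\dots,x_n)$ is defined as follows. Let $\zeta_0:=0$. As long as $x_{\zeta_i}\ne x_n$, let $\zeta_{i+1}:=1+\max\{t\le n:x_t=x_{\zeta_i}\}$. The recursion stops at some index $N$, and the vertices $\gamma_i:=x_{\zeta_i}$, $0\le i\le N$, form a self-avoiding path from $x_0$ to $x_n$.

Start the chain at $x\in W\subseteq U$, and apply this definition to its trajectory up to the exit time $T_{W^c}$. Then $\zeta_N=T_{W^c}$. Let $\eta=(\eta_0,\dots,\eta_j)$, $j\ge1$, be such that the event
\[
E_\eta:=\{N\ge j\text{ and }\gamma_i=\eta_i\text{ for all }i\le j\}
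\]
has positive probability. Write $\eta^-:=\{\eta_0,\dots,\eta_{j-1}\}$ and $W':=W\setminus\eta^-$. The next lemma is a form of the classical decomposition of a walk along its loop-erasure; see \cite[Chapter 9]{LL} and \cite[Section 4]{NPZ}.

\begin{lemma}\label{lem:LE}
Given $E_\eta$, the trajectory between times $\zeta_j$ and $T_{W^c}$ has the law of the chain started at $\eta_j$, run until it leaves $W$, and conditioned to avoid $\eta^-$ until then. Moreover, for $|s|\le1/(2\Theta_1)$,
\begin{equation}\label{eq:mgf}
\E_x[e^{s\zeta_j}\mid E_\eta]=\prod_{i\ge1}\frac{g(\theta_i(W),s)}{g(\theta_i(W'),s)},\qquad\text{where } g(\theta,s):=\frac1{1-\theta(1-e^{-s})}.
\end{equation}
\end{lemma}

\begin{proof}
Let $W_i:=W\setminus\{\eta_0,\dots,\eta_{i-1}\}$. The trajectories in $E_\eta$ are exactly those of the following form. For $i=0,\dots,j-1$ in turn, they follow a possibly trivial closed path at $\eta_i$ inside $W_i$ and then step to $\eta_{i+1}$. They end with a piece from $\eta_j$ to $W^c$ which avoids $\eta^-$. This decomposition is unique, the last piece begins at time $\zeta_j$, and the probability of the trajectory is the product of the weights of its pieces. This proves the first claim.

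Let $D_s(W):=\det(I-e^sQ_W)$, with $D_s(\emptyset):=1$. Since $e^s\beta_1(U)<1$, Cramer's rule gives
\[
\sum_{n\ge0}e^{sn}Q_{W_i}^n(\eta_i,\eta_i)=D_s(W_{i+1})/D_s(W_i).
\]
Multiplying over $i$, we see that $\E_x[e^{s\zeta_j};E_\eta]$ equals $e^{sj}D_s(W')/D_s(W)$ times a factor independent of $s$. Now \eqref{eq:mgf} follows from the identity $\prod_ig(\theta_i(W),s)=e^{s|W|}D_0(W)/D_s(W)$.
\end{proof}

\begin{corollary}\label{cor:LE}
Let $m$, $v$ and $\kappa_4$ be the mean, the variance and the fourth cumulant of $\zeta_j$ given $E_\eta$. Then
\begin{equation}\label{eq:moments}
m=F(W)-F(W')\le\Theta_j,\qquad v\le2\Theta_1m,\qquad\kappa_4\le13\Theta_1^2v.
\end{equation}
Furthermore,
\begin{equation}\label{eq:exp}
\E_x[e^{\zeta_j/(2K)}\mid E_\eta]\le2\qquad\text{for every }K\ge\Theta_j.
\end{equation}
\end{corollary}

\begin{proof}
For $\theta\ge1$, $g(\theta,\cdot)$ is the moment generating function of a geometric variable with mean $\theta$, and $g(0,\cdot)=1$. In both cases the first, second and fourth derivatives of $\log g(\theta,\cdot)$ at $0$ are $\theta$, $c(\theta):=\theta^2-\theta$ and $c(\theta)+6c(\theta)^2$. If $\theta'\le\theta$ belong to $\{0\}\cup[1,\Theta_1]$, then
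\[
0\le c(\theta)-c(\theta')\le2\Theta_1(\theta-\theta'),\qquad 1+6\big(c(\theta)+c(\theta')\big)\le13\Theta_1^2.
\]
We apply this to the pairs $\theta_i(W')\le\theta_i(W)$ and sum over $i$. By \eqref{eq:mgf}, this gives the formula for $m$ and the bounds on $v$ and $\kappa_4$. The bound $m\le\Theta_j$ follows from \eqref{eq:interlace} by telescoping.

For $s=1/(2K)$, the function $g(\cdot,s)$ is increasing on $[0,\Theta_1]$. So the same telescoping bounds \eqref{eq:mgf} by
\[
\prod_{i\le j}g(\theta_i(U),s)\le\prod_{i\le j}\frac1{1-s\theta_i(U)}\le\frac1{1-s\Theta_j}\le2.\qedhere
\]
\end{proof}

Write $u_A(z):=\E_z[T_A]$ and $u(z):=\E_z[T_o]$. Let $\Gamma_y$ be the vertex set of the loop-erasure of the chain run from $y$ until $T_o$. It is a random connected set containing $y$ and $o$. We write $\mathbf E$ for the expectation over this set.

\begin{lemma}\label{lem:compare}
For all states $y,z$ we have $u(z)-u(y)\le\mathbf E[u_{\Gamma_y}(z)]$.
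\end{lemma}

\begin{proof}
Wilson's algorithm builds a spanning tree directed towards $o$. It starts from $\{o\}$ and goes through the vertices in a prescribed order, each time adding the loop-erasure of an independent copy of the chain, run from the current vertex until it hits the current tree. By Wilson's theorem \cite{Wilson}, the probability of any given tree is proportional to the product of $Q$ over its directed edges. In particular, it does not depend on the order.

Let $R$ be the set of vertices on the tree paths from $y$ and from $z$ to $o$. If the order begins with $y,z$, then $R$ consists of $\Gamma_y$ and the loop-erasure of a walk from $z$ to $\Gamma_y$. The formula for $m$ in \eqref{eq:moments}, used with $W=U$ and then with $W=U\setminus\Gamma_y$, gives
\[
u(y)=\mathbf E[F(U)-F(U\setminus\Gamma_y)],\qquad
\mathbf E[u_{\Gamma_y}(z)]=\mathbf E[F(U\setminus\Gamma_y)-F(U\setminus R)],
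\]
where the last expectation is over both walks. Hence $u(y)+\mathbf E[u_{\Gamma_y}(z)]=F(U)-\mathbf E[F(U\setminus R)]$. The right side is symmetric in $y$ and $z$, so it also equals $u(z)+\mathbf E[u_{\Gamma_z}(y)]\ge u(z)$.
\end{proof}

\section{Inequalities relating $d_x(t)$ and the hitting time of one vertex}\label{sec:center}

In this section $(V,P,\pi)$ is a lazy reversible chain on a $k$-tadpole-free graph $G$, and
\begin{equation}\label{eq:K}
K:=\lceil13k\rel\rceil\le14k\rel.
\end{equation}
The following vertex takes the place of the central vertex of a tree.

\begin{lemma}\label{lem:center}
There is a vertex $o$ with $\E_\pi[T_o]\le12k\rel$.
\end{lemma}

We prove the lemma at the end of the section. Norms and inner products are those of $L^2(\pi)$. Let $\cE(f,g):=\langle(I-P)f,g\rangle$, so that
\[
\cE(f):=\cE(f,f)=\tfrac12\sum_{x,y}\pi(x)P(x,y)(f(x)-f(y))^2\qquad\text{and}\qquad\Var_\pi f\le\rel\,\cE(f).
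\]
For $v\in V$ put $u_v(x):=\E_x[T_v]$ and $h_v:=\E_\pi[T_v]>0$. Since $(I-P)u_v=1$ off $v$, we have $\cE(u_v,f)=\cE(u_v,f-f(v))=\E_\pi f-f(v)$ for every $f$. Therefore
\begin{equation}\label{eq:CS}
\cE(u_v)=h_v\qquad\text{and}\qquad(\E_\pi f-f(v))^2\le h_v\,\cE(f),
\end{equation}
the latter by the Cauchy--Schwarz inequality.

\begin{proposition}\label{prop:reduce}
Let $o$ be as in Lemma \ref{lem:center}. The chain stopped at $T_o$ satisfies $\Theta_k\le K$. Moreover, for all $x\in V$ and all integers $t\ge0$ and $s\ge K$,
\begin{equation}\label{eq:reduce}
\Pr_x[T_o>t+s]\le d_x(t)+e^{-s/K}\qquad\text{and}\qquad d_x(t+s)\le\Pr_x[T_o>t]+e^{-s/K}.
\end{equation}
\end{proposition}

\begin{proof}
Let $U:=V\setminus\{o\}$. If $f(o)=0$, then \eqref{eq:CS} gives $\|f\|^2=\Var_\pi f+(\E_\pi f)^2\le(\rel+h_o)\cE(f)$. This means that $\theta_1(U)\le\rel+h_o$, an inequality of Aldous and Brown \cite{AB}. Interlacing between $P$ and $P_U$ gives $\theta_i(U)\le\rel$ for $i\ge2$. Thus $\Theta_k\le h_o+k\rel\le K$.

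Next, $\Pr_\pi[T_o>s]=\langle1_U,P_U^s1_U\rangle\le\beta_1(U)^s\le e^{-s/K}$. The first inequality in \eqref{eq:reduce} follows by comparing the law of $X_t$ with $\pi$.

For $A\subseteq V$, apply \eqref{eq:CS} to $f=P^s1_A$. As $(1-\lambda)\lambda^s\le1/(s+1)$ on $[0,1]$,
\[
(P^s(o,A)-\pi(A))^2\le h_o\max_{i\ge2}(1-\lambda_i)\lambda_i^{2s}\le\frac{h_o}{s+1}e^{-s/\rel}\le e^{-2s/K}.
\]
So $d_o(s')\le e^{-s/K}$ for all $s'\ge s$. The second inequality in \eqref{eq:reduce} follows from the strong Markov property at $T_o$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:center}}

We first find a set $S$ with $1\le|S|\le2k$ such that every component of $G-S$ has $\pi$-mass at most $1/2$. The argument adapts the depth-first search bound on tree-width in terms of circumference \cite{Birmele}.

Take a depth-first search spanning tree of $G$. Every edge of $G$ then joins a vertex to one of its ancestors. Let $v_0,\dots,v_d$ be the tree path from the root to a deepest vertex whose subtree has mass greater than $1/2$, and let
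\[
S:=\{v_i:i<k\text{ or }i>d-k\}.
\]
No descendant of $v_d$ is adjacent to a vertex $v_i\notin S$. Indeed, such an edge would close a cycle with more than $k$ vertices, which together with $v_{i-k},\dots,v_i$ would be a $k$-tadpole. So each component of $G-S$ is either the subtree of a child of $v_d$ or is disjoint from the subtree of $v_d$. In both cases its mass is at most $1/2$.

Suppose that $f$ vanishes on $S$. For each component $D$ of $G-S$, Cauchy--Schwarz gives $\Var_\pi(f1_D)\ge\frac12\|f1_D\|^2$. Also $\cE(f)=\sum_D\cE(f1_D)$, since no edge joins two components. Hence
\begin{equation}\label{eq:dirS}
\|f\|^2\le2\rel\,\cE(f).
\end{equation}

For $v\in S$ let $g_v:=1-u_v/h_v$. Then $\E_\pi g_v=0$, $g_v(v)=1$ and $\cE(g_v)=1/h_v$. Put
\[
b:=\sum_{v\in S}\frac1{h_v},\qquad g:=\Big(\sum_{v\in S}g_v^2\Big)^{1/2},\qquad f:=(1-g)_+.
\]
We have $\|g\|^2=\sum_v\Var_\pi g_v\le\rel b$. The triangle inequality in $\mathbb R^S$ gives $\cE(f)\le\cE(g)\le b$. As $f$ vanishes on $S$, \eqref{eq:dirS} yields $\|f\|^2\le2\rel b$. Finally $f+g\ge1$, so $1\le(\sqrt2+1)^2\rel b\le6\rel b$. Therefore $\min_{v\in S}h_v\le|S|/b\le12k\rel$. \qed

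\section{Graphs without long cycles}\label{sec:cycles}

Throughout this section, $(U,o,Q)$ is an absorbed chain whose graph has no cycle of $k$ or more vertices, $k\ge3$, and $K$ is any integer with $K\ge\Theta_k$. Our aim is the following concentration inequality.

\begin{proposition}\label{prop:conc}
For every state $x$ and every $a\ge1$,
\[
\Pr_x\Big[\big|\sqrt{T_o}-\sqrt{\E_x[T_o]}\big|>320\sqrt{aK}\Big]\le2e^{-a}.
\]
\end{proposition}

We first show that the chain stays close to any connected set which contains both $o$ and its starting point. The second half of the proof resembles that of Lorden's bound on the overshoot of a renewal process \cite{Lorden}.

\begin{lemma}\label{lem:excursion}
Let $A$ be a connected set of vertices containing $o$. Then $u_A(z)\le K$ whenever $z$ belongs to $A$ or is adjacent to it. Moreover, $\E_y[u_A(X_K)]\le4K$ for all $y\in A$.
\end{lemma}

\begin{proof}
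Let $z\notin A$ be adjacent to $A$. Suppose that the loop-erasure of the chain run from $z$ until $T_A$ has $N\ge2$ steps. Together with an edge from $A$ to $z$ and a possibly trivial path inside $A$, it forms a cycle with at least $N+1$ vertices. So $N<k$ always. Apply \eqref{eq:moments} with $W=U\setminus A$, conditioning on the entire loop-erasure. The conditional mean $m$ of $T_A$ is at most $K$, and its conditional second moment is at most $m^2+2Km\le3Km$. Thus
\begin{equation}\label{eq:exc}
\E_z[T_A]\le K\qquad\text{and}\qquad\E_z[T_A^2]\le3K\,\E_z[T_A].
\end{equation}

Now start the chain at $y\in A$. Let $R_t:=\min\{s\ge0:X_{t+s}\in A\}$, and let $I_t$ be the indicator of $\{X_{t-1}\in A,\ X_t\notin A\}$. If $I_t=1$, an excursion from $A$ of length $R_t$ begins at time $t$. If $R_K>0$, then time $K$ falls in one such excursion. The excursions begun by time $K$ occupy disjoint subsets of $\{1,\dots,K+R_K\}$. Hence
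\[
R_K^2\le\sum_{t=1}^KI_tR_t^2\qquad\text{and}\qquad\sum_{t=1}^KI_tR_t\le K+R_K.
\]
By \eqref{eq:exc} and the Markov property, $\E_y[I_tR_t^2]\le3K\,\E_y[I_tR_t]$. So $r:=\E_y[R_K]=\E_y[u_A(X_K)]$ satisfies $r^2\le3K(K+r)$, which forces $r\le4K$.
\end{proof}

Consider the martingale $M_t:=u(X_t)+\min(t,T_o)$, which is the conditional expectation of $T_o$ given the first $t$ steps.

\begin{lemma}\label{lem:BMO}
For every starting state $y$, we have $|M_{t+1}-M_t|\le2K$ for all $t$, and $\E_y|M_K-M_0|\le10K$.
\end{lemma}

\begin{proof}
If $v$ and $z$ are adjacent, then $z$ belongs to $\Gamma_v$ or is adjacent to it. Lemmas \ref{lem:compare} and \ref{lem:excursion} give $u(z)-u(v)\le K$. By symmetry $|u(z)-u(v)|\le K$, which proves the first claim.

The same two lemmas give
\[
\E_y\big[(u(X_K)-u(y))_+\big]\le\mathbf E\Big[\sum_zQ^K(y,z)\,u_{\Gamma_y}(z)\Big]\le4K.
\]
Hence $\E_y[(M_K-M_0)_+]\le5K$. The second claim follows because $M_K-M_0$ has mean zero.
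\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
We begin with the martingale form of the John--Nirenberg argument \cite{JN}. Let $M^*:=\max_{t\le K}|M_t-M_0|$. By Lemma \ref{lem:BMO} and Doob's inequality, $\Pr_y[M^*\ge30K]\le1/3$ for all $y$. At the first time that $|M_t-M_0|$ reaches $30K$, it is at most $32K$. The strong Markov property at that time and induction give $\max_y\Pr_y[M^*\ge32Kj]\le3^{-j}$ for all integers $j\ge0$.

It follows that $\Pr_y[M^*\ge r]\le3e^{-r/(32K)}$ for $r\ge0$, and so $\E_y[(M^*)^p]\le3\,p!\,(32K)^p$. For $t\le K$ and $|s|\le1/(64K)$, expanding the exponential gives
\[
\E_y[e^{s(M_t-M_0)}]\le1+3\sum_{p\ge2}(32K|s|)^p\le\exp\big(\tfrac32(64Ks)^2\big).
\]
For a general integer $t\ge0$, split $[0,t]$ into at most $t/K+1$ intervals of length at most $K$. By the Markov property,
\[
\E_x[e^{s(M_t-M_0)}]\le\exp\big(\tfrac32(64Ks)^2(t/K+1)\big).
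\]
When $64K|s|=\sqrt{aK}/(\sqrt t+\sqrt{aK})$, the right side is at most $e^{3a/2}$. So Markov's inequality gives, for either sign,
\begin{equation}\label{eq:chernoff}
\Pr_x\Big[\pm(M_t-M_0)\ge160\sqrt{aK}\big(\sqrt t+\sqrt{aK}\big)\Big]\le e^{3a/2-5a/2}=e^{-a}.
\end{equation}

Let $\mu:=\E_x[T_o]=M_0$ and $r:=320\sqrt{aK}$. The threshold in \eqref{eq:chernoff} is at most $\frac r2(\sqrt t+r)$. For the upper tail take $t:=\lfloor(\sqrt\mu+r)^2\rfloor$. If $\sqrt{T_o}>\sqrt\mu+r$, then $T_o>t$ and $M_t\ge t+1$, so
\[
M_t-M_0\ge r(2\sqrt\mu+r)\ge\tfrac r2(\sqrt t+r).
\]
For the lower tail we may assume $r<\sqrt\mu$, and we take $t:=\lfloor(\sqrt\mu-r)^2\rfloor$. If $\sqrt{T_o}<\sqrt\mu-r$, then $M_t=T_o\le t$, so
\[
M_0-M_t\ge r(2\sqrt\mu-r)\ge\tfrac r2(\sqrt t+r).
\]
By \eqref{eq:chernoff}, each tail has probability at most $e^{-a}$.
\end{proof}

\section{Tadpole-free graphs}\label{sec:tadpole}

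We return to a lazy reversible chain on a $k$-tadpole-free graph $G$, with $K$ as in \eqref{eq:K} and $o$ as in Lemma \ref{lem:center}. We show that $T_o$ can be predicted from a short initial part of the trajectory.

\begin{lemma}\label{lem:predict}
Let $x\in V$ and let $a\ge1$ be an integer. There is a function $Y\ge0$ of $(X_0,\dots,X_{2aK})$ such that
\[
\Pr_x\Big[\big|\sqrt{T_o}-\sqrt Y\big|>322\sqrt{aK}\Big]\le4e^{-a}.
\]
\end{lemma}

\begin{proof}
We may assume $x\ne o$. Let $(\gamma_0,\dots,\gamma_N)$ be the loop-erasure of the trajectory up to $T_o$. Put $J:=\min(N,k)$, $\eta:=(\gamma_0,\dots,\gamma_J)$ and $\zeta:=\zeta_J$. Fixing the value of $\eta$ amounts to conditioning on an event $E_\eta$ of Section \ref{sec:LE}, with $W=V\setminus\{o\}$. Since $\Theta_k\le K$, \eqref{eq:exp} gives
\begin{equation}\label{eq:zeta}
\Pr_x[\zeta>2aK]\le2e^{-a}.
\end{equation}
Let $m(\eta):=\E_x[T_o-\zeta\mid\eta]$. We claim that
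\begin{equation}\label{eq:cond}
\Pr_x\Big[\big|\sqrt{T_o-\zeta}-\sqrt{m(\eta)}\big|>320\sqrt{aK}\ \Big|\ \eta\Big]\le2e^{-a}.
\end{equation}

This is trivial if $\eta$ ends at $o$. Otherwise $\eta$ has exactly $k$ steps. Let $\varphi(v):=\Pr_v[T_o<T_{\eta^-}]$ and $U':=\{v\ne o:\varphi(v)>0\}$, and define
\[
Q(v,w):=P(v,w)\varphi(w)/\varphi(v),\qquad v\in U',\ w\in U'\cup\{o\},
\]
with $o$ absorbing. This is an absorbed chain, with $\omega=\pi\varphi^2$. By Lemma \ref{lem:LE}, the conditional law of $T_o-\zeta$ is that of its absorption time from $\eta_k$. The matrix $Q_{U'}$ is similar to $P_{U'}$, so by \eqref{eq:interlace} this chain too satisfies $\Theta_k\le K$.

Its graph is a connected subgraph of $G$ which contains $\eta_k$ and avoids $\eta^-$. Suppose that this subgraph contained a cycle with at least $k$ vertices. Follow $\eta$, and then a shortest path in the subgraph from $\eta_k$ to the cycle. The last $k$ edges traversed would form a $k$-tadpole with the cycle. So there is no such cycle, and \eqref{eq:cond} follows from Proposition \ref{prop:conc}.

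Define $\tilde\eta$ in the same way as $\eta$, but from the trajectory up to time $\min(2aK,T_o)$. Let $Y:=m(\tilde\eta)$, with $Y:=0$ if $\tilde\eta$ is not a possible value of $\eta$. On the event $\zeta\le2aK$, the truncated trajectory extends at least to time $\zeta$, and none of $\gamma_0,\dots,\gamma_{J-1}$ is visited during $[\zeta,T_o]$. Hence the truncation does not change $\zeta_1,\dots,\zeta_J$, and $\tilde\eta=\eta$. On the same event, $0\le\sqrt{T_o}-\sqrt{T_o-\zeta}\le\sqrt{2aK}$. The lemma now follows from \eqref{eq:zeta} and \eqref{eq:cond}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As in \cite{BHP}, let $\tau_o(\delta):=\min\{t:\max_y\Pr_y[T_o>t]\le\delta\}$. Set
\[
\delta:=\epsilon/2,\qquad a:=\lceil\log(8/\delta^2)\rceil\le6\log(1/\epsilon),\qquad s:=2aK.
\]
Fix $x$. Let $X$ and $X'$ be two copies of the chain started at $x$, which coincide up to time $s$ and are conditionally independent afterwards. Let $T_o$ and $T_o'$ be their hitting times of $o$. Both copies have the same value of $Y$ in Lemma \ref{lem:predict}, so
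\[
\Pr\big[\sqrt{T_o}-\sqrt{T_o'}>644\sqrt{aK}\big]\le8e^{-a}\le\delta^2.
\]
Given the first $s$ steps, the event $T_o'\le s+\tau_o(1-\delta)$ has probability at least $\delta$ and is independent of $T_o$. Therefore
\[
\delta\,\Pr_x\Big[\sqrt{T_o}>\sqrt{s+\tau_o(1-\delta)}+644\sqrt{aK}\Big]\le\delta^2.
\]
As $x$ was arbitrary,
\[
\sqrt{\tau_o(\delta)}\le\sqrt{\tau_o(1-\delta)}+646\sqrt{aK}.
\]
Since $e^{-a}\le\delta$, the inequalities \eqref{eq:reduce}, with $aK$ in place of $s$, give
\[
\mix(\epsilon)\le\tau_o(\delta)+aK\qquad\text{and}\qquad\tau_o(1-\delta)\le\mix(1-\epsilon)+aK.
\]
Combining the last two displays,
\[
\sqrt{\mix(\epsilon)}-\sqrt{\mix(1-\epsilon)}\le648\sqrt{aK}\le648\sqrt{84\,k\rel\log(1/\epsilon)},
\]
which proves \eqref{eq:main}. If $\Delta$ denotes the right side of \eqref{eq:main}, then $\mix(\epsilon)-\mix(1-\epsilon)\le2\Delta\sqrt{\mix(1-\epsilon)}+\Delta^2$. Since $\mix(1-\epsilon)\le\mix\le\mix(\epsilon)$, this yields \eqref{eq:window} and the statement on cutoff.
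\end{proof}

\section{Refining the bound for graphs without long cycles}\label{sec:gauss}

Assume now that $G$ has no cycle of $k$ or more vertices. In particular $G$ is $k$-tadpole-free, and we keep $K$ and $o$ from Section \ref{sec:center}. Put $B:=kK$, so that $\Theta_{k^2}\le k\Theta_k\le B\le14k^2\rel$.

\begin{lemma}\label{lem:BE}
There is an absolute constant $C$ such that, for all $x\ne o$ and all real $t$,
\[
\big|\Pr_x[T_o>t]-\Phi\big((\mu_x-t)/\sigma_x\big)\big|\le CB/\sigma_x.
\]
\end{lemma}

\begin{proof}
Let $x=z_0,z_1,\dots,z_n=o$ be the vertices which lie on every path from $x$ to $o$, listed in the order in which all such paths first visit them. Under $\Pr_x$, the time $T_o$ is the sum of the independent variables $D_i:=T_{z_i}-T_{z_{i-1}}$.

No third vertex separates $z_{i-1}$ from $z_i$. By Menger's theorem they are adjacent or lie on a common cycle, so they are joined by a path $A$ with fewer than $k$ vertices. Any self-avoiding path from $z_{i-1}$ to $z_i$ visits $A$ fewer than $k$ times. It makes fewer than $k$ steps between consecutive visits, as otherwise it would close a long cycle with $A$. So it has at most $k^2$ steps.

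Let $W$ be the component of $z_{i-1}$ in $G-z_i$, and note that $o\notin W$. Then $D_i$ is the exit time of $W$ from $z_{i-1}$. Condition on the loop-erasure of this part of the trajectory. By \eqref{eq:moments}, the conditional mean $m$ lies in $[0,B]$, the conditional variance $v$ is at most $2B^2$, and the conditional fourth central moment is $\kappa_4+3v^2\le19B^2v$. Hence
\[
\E[(D_i-\E D_i)^4]\le8\big(19B^2\,\E v+B^2\Var m\big)\le152B^2\Var D_i.
\]
By Cauchy--Schwarz, $\E|D_i-\E D_i|^3\le13B\Var D_i$. The Berry--Esseen theorem for independent summands \cite[Section XVI.5]{Feller} bounds the difference in the statement by an absolute constant times $\sigma_x^{-3}\sum_i\E|D_i-\E D_i|^3\le13B/\sigma_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Set $d_x(t):=1$ for $t<0$. Then \eqref{eq:reduce} gives, for all integers $t$ and $s\ge K$,
\begin{equation}\label{eq:sandwich}
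\Pr_x[T_o>t+s]-e^{-s/K}\le d_x(t)\le\Pr_x[T_o>t-s]+e^{-s/K}.
\end{equation}
Let $\epsilon':=\frac13\min(\epsilon,1-\epsilon)$ and $A_\epsilon:=(C+1)/\epsilon'$, with $C$ from Lemma \ref{lem:BE}.

Suppose first that $\sigma_x\le A_\epsilon B$. Take $s:=\lceil K\log(1/\epsilon')\rceil$. Chebyshev's inequality and \eqref{eq:sandwich} give $|\mixx(\epsilon)-\mu_x|\le\sigma_x/\sqrt{\epsilon'}+s+1$, which implies \eqref{eq:gauss}.

Suppose now that $\sigma_x>A_\epsilon B$. Take $s:=\lceil K\log(\sigma_x/B)\rceil$ and let $\alpha:=(C+1)B/\sigma_x\le\epsilon'$. By Lemma \ref{lem:BE} and \eqref{eq:sandwich},
\[
\Phi\Big(\frac{\mu_x-t-s}{\sigma_x}\Big)-\alpha\le d_x(t)\le\Phi\Big(\frac{\mu_x-t+s}{\sigma_x}\Big)+\alpha.
\]
Consequently,
\[
\sigma_x\Phi^{-1}(1-\epsilon-\alpha)-s\le\mixx(\epsilon)-\mu_x\le\sigma_x\Phi^{-1}(1-\epsilon+\alpha)+s+1.
\]
Since $\Phi^{-1}$ is Lipschitz on $[1-\epsilon-\epsilon',1-\epsilon+\epsilon']$ and $\sigma_x\alpha=(C+1)B$, this implies \eqref{eq:gauss}.
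\end{proof}

\section{Examples}\label{sec:examples}

We build the examples in continuous time and then transfer them to lazy chains. A \emph{network} on a connected graph $H$ consists of positive conductances $c(vw)$ on the edges and a positive probability measure $\nu$ on the vertices. The associated reversible chain jumps from $v$ to $w$ at rate $c(vw)/\nu(v)$. We write $d^H(t)$ for its worst-case total variation distance from $\nu$, and $\rel^H$ for the inverse of its spectral gap. All implicit constants in Section \ref{sec:aldous} are absolute.

\subsection{Aldous' example in series}\label{sec:aldous}

The following network places $m$ copies of the cycle from Aldous' example one after the other.

\begin{example}\label{ex:aldous}
Let $m\ge1$ and $\ell\ge2$. Take vertices $o=v_0,v_1,\dots,v_m$. Join $v_{j-1}$ to $v_j$ by two internally disjoint paths with $\ell$ edges each, called \emph{fast} and \emph{slow}. Attach to $v_m$ a tail with $3\ell$ edges, ending at a vertex $x$. Call this graph $H_{m,\ell}$, and let the \emph{level} $|v|$ be the distance from $v$ to $o$.

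The chain jumps at rate $1/2$ from interior vertices of slow paths, and at rate $1$ from all other vertices. A jump goes one level down with probability $2/3$ and one level up with probability $1/3$, except at $o$ and $x$, where the direction is forced. If there are two neighbors in the chosen direction, they are equally likely. This is a network: up to normalization, the edges between levels $i$ and $i+1$ share equally a total conductance $2^{-i}$.
\end{example}

\begin{lemma}\label{lem:aldous}
There are absolute constants $\ell_0$ and $C$ such that the following holds for $H=H_{m,\ell}$, whenever $\ell\ge\ell_0$ and $m\ge1$. We have $1/2\le\rel^H\le C$ and $d^H(m\ell)>1/4>d^H(Cm\ell)$. Moreover, with $\mu:=\E_x[T_o]$ and $w:=\ell\sqrt m/4$, we have $\mu>w$ and
\[
d^H(\mu+w)>1/12,\qquad d^H(\mu-w)<11/12.
\]
\end{lemma}

\begin{proof}
Let $f(v):=2^{|v|/2}$ and $\rho:=2\sqrt2/3<1$. From any $v\ne o$, the mean of $f$ after one jump is at most $\rho f(v)$. Hence the bottom eigenvalue of the chain killed at $o$ is at least $\lambda:=(1-\rho)/2$. By interlacing, the spectral gap is at least $\lambda$ too. It is at most $2$, because the jump rates are at most $1$. Since $\nu(o)$ is bounded below, the distance to $\nu$ from $o$ at time $s$ is $O(e^{-\lambda s})$. Arguing as for \eqref{eq:reduce}, we obtain
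\begin{equation}\label{eq:ctreduce}
\Pr_x[T_o>t+s]-e^{-\lambda s}\le d^H(t)\le\max_y\Pr_y[T_o>t-s]+O(e^{-\lambda s}).
\end{equation}

The bound on $f$ has a second consequence. From level $i\ge1$, the probability of being at level $i$ or higher after $r$ jumps, without having visited $o$, is at most $\rho^r$. In particular, the number of jumps needed to descend one level has bounded variance. Its mean is $3-2^{1-i}$ when starting $i$ levels below $x$, by induction on $i$. So the number of jumps needed to descend $n$ consecutive levels has mean $3n+O(1)$ and variance $O(n)$.

Consider the passage from $v_j$ to $v_{j-1}$. Let $D_j$ be its duration, $n_j$ its number of jumps, and $n_j'$ the number of jumps made before its last visit to $v_j$. The preceding paragraph gives $\Pr[n'_j=r]\le\rho^r$. Let $\xi_j:=1$ if after this last visit the chain takes the slow path, and $\xi_j:=-1$ otherwise. By the symmetry of the jump chain, $\xi_j$ is a fair sign. Generate the holding times by dividing independent standard exponentials $e_0,e_1,\dots$ by the jump rates. Then
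\[
\Big|D_j-\frac{3+\xi_j}2\sum_{r<n_j}e_r\Big|\le\sum_{r\le n'_j}e_r.
\]
So $D_j-\frac{3\ell}2(3+\xi_j)$ has second moment $O(\ell)$. Likewise, the time to cross the tail differs from $9\ell$ by a variable with second moment $O(\ell)$. Different passages are independent. Therefore $\mu=(9+\frac92m)\ell+O(m\sqrt\ell)$ and, under $\Pr_x$,
\begin{equation}\label{eq:signs}
T_o=\mu+\frac{3\ell}2\sum_{j=1}^m\xi_j+Z,\qquad\E Z=0,\qquad\E Z^2=O(m\ell).
\end{equation}
The Paley--Zygmund inequality gives $\Pr[|\sum_j\xi_j|\ge\sqrt m/2]\ge3/16$, and Chebyshev's inequality gives $\Pr[|Z|\ge w]=O(1/\ell)$. Hence, for either sign,
\begin{equation}\label{eq:spread}
\Pr_x[\pm(T_o-\mu)>2w]\ge3/32-O(1/\ell).
\end{equation}

We claim that for all $y$ and $t$,
\begin{equation}\label{eq:worst}
\Pr_y[T_o>t]\le\Pr_x[T_o>t]+O(1/\ell).
\end{equation}
This is clear if $y$ is on the tail or is one of the $v_j$, since the chain from $x$ must pass through $y$. Otherwise $y$ lies strictly between some $v_{j-1}$ and $v_j$. With probability $1-O(1/\ell)$, the vertex $v_{j-1}$ is reached before time $7\ell$ from $y$, and after time $8\ell$ from $x$. The strong Markov property at $T_{v_{j-1}}$ gives \eqref{eq:worst}.

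Now use \eqref{eq:ctreduce} with $s=w$ and $\ell$ large. The bounds on $d^H(\mu\pm w)$ follow from \eqref{eq:spread} and \eqref{eq:worst}, since $3/32>1/12$. The bound on $d^H(Cm\ell)$ follows from \eqref{eq:worst} and Markov's inequality. Finally, \eqref{eq:signs} gives $\Pr_x[T_o>2m\ell]=1-O(1/\ell)$, and so $d^H(m\ell)>1/4$.
\end{proof}

\subsection{Sharpness of Theorem \ref{thm:main} and proof of Theorem \ref{thm:class}}

A graph $H$ is a \emph{minor} of a connected graph $G$ if the vertices of $G$ can be partitioned into connected sets $V_v$, indexed by the vertices of $H$, so that some edge of $G$ joins $V_v$ to $V_w$ whenever $vw$ is an edge of $H$. A standard averaging argument shows that chains on $G$ can imitate any network on $H$.

\begin{lemma}\label{lem:minor}
Fix a network on a minor $H$ of a connected graph $G$, where $H$ has at least two vertices. There are lazy reversible chains $P_n$, defined for large $n$ and with graph exactly $G$, such that
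\[
\rel^{(n)}/n^3\to\rel^H\qquad\text{and}\qquad d^{(n)}(\lfloor n^3t\rfloor)\to d^H(t)\quad\text{for every }t>0.
\]
\end{lemma}

\begin{proof}
Let $\pi(y):=\nu(v)/|V_v|$ for $y\in V_v$. Non-negative weights $b$ on the edges of $G$ define a positive semidefinite operator on $L^2(\pi)$, which maps $f$ to the function $y\mapsto\pi(y)^{-1}\sum_zb(yz)(f(y)-f(z))$. We use three such operators. For $A_1$, put weight $1$ on the edges inside the parts. For $A_2$, put weight $c(vw)$ on one edge between $V_v$ and $V_w$, for each edge $vw$ of $H$. For $A_3$, put weight $1$ on all edges. Unmentioned weights are zero. Define
\[
L_n:=nA_1+A_2+A_3/n,\qquad P_n:=I-L_n/n^3.
\]
Since $\|L_n\|=O(n)$, for large $n$ the matrix $P_n$ is a lazy reversible chain with graph $G$, and $P_n^{\lfloor n^3t\rfloor}-e^{-tL_n}\to0$.

The kernel of $A_1$ consists of the functions which are constant on each part, and we identify it with $L^2(\nu)$. Let $\Pi$ be the orthogonal projection onto it and let $L:=\Pi A_2\Pi$. Comparing quadratic forms shows that, on this subspace, $-L$ is the generator of the network.

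Fix $f$ and let $f_n:=(I+L_n)^{-1}f$. We have $\|f_n\|^2+n\langle A_1f_n,f_n\rangle\le\|f\|\|f_n\|$. So $(f_n)$ is bounded, and each limit point $f_\infty$ lies in $\ker A_1$. Applying $\Pi$ to $(I+L_n)f_n=f$ and passing to the limit gives $(I+L)f_\infty=\Pi f$. Thus
\[
(I+L_n)^{-1}\to(I+L)^{-1}\Pi.
\]
Convergence of the second largest eigenvalues gives the claim on relaxation times. Now apply the function $r\mapsto e^{-t(1/r-1)}$, extended continuously by $0$ at $r=0$. We get $e^{-tL_n}\to e^{-tL}\Pi$. For $y\in V_v$ and $z\in V_w$, the $(y,z)$ entry of the limit is the time-$t$ transition probability of the network from $v$ to $w$, divided by $|V_w|$. This gives the claim on distances.
\end{proof}

Taking $n$ large in Lemma \ref{lem:minor} and using Lemma \ref{lem:aldous}, we obtain the following.

\begin{corollary}\label{cor:sharp}
There are absolute constants $c,C>0$ such that, for all $\ell\ge\ell_0$ and $m\ge1$, every connected graph which has $H_{m,\ell}$ as a minor carries a lazy reversible chain with
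\[
c\,m\ell\le\mix/\rel\le C\,m\ell\qquad\text{and}\qquad\mix(1/12)-\mix(11/12)\ge c\,\mix/\sqrt m.
\]
\end{corollary}

Given a large $k$, take $\ell:=\lfloor(k-1)/2\rfloor$ and the graph $H_{m,\ell}$ itself. All its cycles have $2\ell<k$ vertices. The lower bound in Corollary \ref{cor:sharp} is then of order $\sqrt{k\rel\mix}$, and it matches \eqref{eq:window}. This proves Remark \ref{rem:sharp}.

\begin{proof}[Proof of Theorem \ref{thm:class}]
Theorem \ref{thm:main} shows that 2) implies 1). Suppose that 2) fails. Then for each $\ell\ge\ell_0$ some $G_\ell\in\mathcal G$ contains a $3\ell$-tadpole. Contracting its cycle to length $2\ell$ gives $H_{1,\ell}$. As $G_\ell$ is connected, its remaining vertices can be added one at a time to adjacent parts, so $H_{1,\ell}$ is a minor of $G_\ell$. By Corollary \ref{cor:sharp}, $G_\ell$ carries a lazy reversible chain with
\[
\mix/\rel\ge c\ell\qquad\text{and}\qquad\mix(1/12)\ge\mix(11/12)+c\,\mix\ge(1+c)\,\mix(11/12).
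\]
As $\ell\to\infty$, these chains satisfy the product condition and do not exhibit cutoff.
\end{proof}

\end{document}
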